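\documentclass[letter,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}

\begin{document}
\title{Nonlinear Stability of 3D Barchans in the Dune Skeleton Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dune skeleton model, in its continuum form with freely moving horns and conserved sand, has stable 3D barchans.
Two cases are treated: an affine sand trapping efficiency with any ratio $D_d/D_u\ge1$ of the lateral diffusion coefficients, and an increasing concave efficiency, such as that of the original model, with $D_d=D_u$.
In both cases there is exactly one steady barchan of each volume, and every nearby dune of that volume converges exponentially to a translate of it.
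The main tool is an explicit Lyapunov functional for the linearized equations.
In the affine case we also find an explicit range of field widths in which the barchan and the straight transverse dune are both stable.
\end{abstract}

\maketitle

Under a wind of fixed direction, sand on hard ground gathers into transverse dunes when it is plentiful and into barchans when it is scarce~\cite{cooke}.
The instability that leads from the first shape to the second has been studied by simulation and by linear analysis~\cite{parteli}.
Much less is known in theory about the end state.
A barchan exposed to a fixed sand influx is unstable to a change of its size~\cite{hersen04}, and steady barchans are obtained in simulations by holding the amount of sand constant~\cite{hersen}.
Here we prove, in a reduced model, that the 3D shape of a barchan is stable once its volume is conserved.

Niiya, Awazu and Nishimori~\cite{niiya10} introduced the {\it skeleton model}, in which a dune is an array of triangular cross-sections (2D-CSs) exchanging sand laterally.
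Their simulations gave a phase diagram of straight dunes, wavy dunes and barchans, which they later refined by a bifurcation analysis of two 2D-CSs~\cite{niiya12} and by a study of random perturbations~\cite{niiya13}.
In these works the barchan phase is identified by the loss or breakup of the ridge.
The barchan itself shrinks in the simulations, and Ref.~\cite{niiya12} notes that the boundary conditions must be reconsidered to describe it.
Guignier {\it et al.}~\cite{guignier} formulated the continuum version, found the linear stability of the straight ridge (see also Ref.~\cite{nakao}), and derived analytical barchan solutions.
We therefore claim no novelty for the straight-ridge threshold or for the explicit profile used below.
To our knowledge, the stability of these barchans has not been proved, even at the linear level.

First, we state the model.
Let $x(y,t)$ and $h(y,t)$ be the position and the height of the crest at the lateral coordinate $y$.
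With the geometrical constants ${\rm A,B,C}$ of Ref.~\cite{niiya10}, the quantities $u={\rm A}x-{\rm B}h$ and $d={\rm A}x+{\rm C}h$ are ${\rm A}$ times the positions of the upwind and downwind feet, and $h=d-u$.
The sand balances of the two slopes are~\cite{guignier,nakao}
\begin{equation}
hu_t=\alpha+a(hu_y)_y,\qquad hd_t=\beta(h)+b(hd_y)_y .
\label{model}
\end{equation}
Here $a=D_u$ and $b=D_d$ are the upwind and downwind lateral diffusion coefficients, $\beta={\rm A}qT_E(h)$ and $\alpha={\rm A}(q-f^{in})$.
As usual, $q$ is the over-crest flux, $T_E$ the trapping efficiency and $f^{in}$ the incoming flux.

A barchan occupies an interval $|y-Y(t)|<W(t)$ on which $h>0$.
Its ends, the horns, move freely.
We require that the two feet be smooth up to the horns and cross there, so that $h=0$ and $h_y\ne0$.
No sand then leaves laterally, and (\ref{model}) gives
\begin{equation}
a h_yu_y=-\alpha,\qquad b h_yd_y=-\beta(0)\qquad\text{at the horns}.
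\label{horn}
\end{equation}
The sand escaping downwind is returned uniformly to the existing 2D-CSs.
With a bar denoting the mean over the occupied interval, this means
\begin{equation}
\alpha=\overline{\beta(h)} .
\label{recirc}
\end{equation}
For an unbroken ridge this is the rule of Ref.~\cite{niiya10}.
For a barchan it differs from that rule in that no sand is lost on the bare ground, so the scaled volume $S=\int h^2/2\,dy$ is conserved.
If $T_E\equiv1$, it simply says that there is no influx.

We consider two cases.
\begin{description}
\item[(a)] $\beta=\beta_0+\beta_1h$ with $\beta_0,\beta_1\ge0$, and $b\ge a>0$. We assume that $\beta_1>0$, or else that $\beta_0>0$ and $b>a$.
\item[(b)] $\beta\ge0$ is smooth, $\beta'>0$, $\beta''\le0$, and $b=a>0$.
\end{description}
Case (b) contains the law $T_E=h/(1.5+h)$ and the equal diffusion coefficients used for the $(H_0,q)$ phase diagram of Ref.~\cite{niiya10}.
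Case (a) contains both limiting forms of that law, $T_E\propto h$ and $T_E\equiv1$.
It allows $D_d\gg D_u$, the regime expected for real dunes~\cite{nakao}.
We write $\kappa=1/a-1/b$ and $y=Y+W\xi$ with $|\xi|\le1$, and denote Sobolev spaces in $\xi$ by $\sH^k$.
Our results are as follows.
\begin{description}
\item[I)] In cases (a) and (b), for each $S>0$ there is exactly one steady barchan $u=ct+u_*(y)$, $d=ct+d_*(y)$, up to translation. Let $W_*$ be its half-width.
\item[II)] This barchan is nonlinearly stable. More precisely, there are $M,\omega>0$ with the following property.
Take any initial barchan of volume $S$ that satisfies (\ref{horn}) and whose feet, as functions of $\xi$, are at a sufficiently small $\sH^4$ distance $\delta$ from $(u_*,d_*)$.
Then it generates a solution for all $t\ge0$, and for some constants $x_\infty,Y_\infty$,
\[
\|(u-u_*,d-d_*)-(ct+x_\infty)(1,1)\|_{\sH^3}+|W-W_*|+|Y-Y_\infty|\le M\delta\exp(-\omega t).
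\]
\item[III)] In case (a), consider a laterally periodic field of width $L$.
The straight dune of height $H_0$ is linearly stable, and the stable barchan of the same volume fits in the field, whenever
\begin{equation}
\frac{\sqrt{30}\,H_0}{\big(\kappa\beta_0+\sqrt{5/6}\,\beta_1H_0/a\big)^{1/2}}<L<\frac{2\pi H_0}{\big(\kappa\beta_0+\beta_1H_0/a\big)^{1/2}} .
\label{window}
\end{equation}
This range is never empty.
\end{description}

We begin with I).
Put $m=h^2/2$, so that $m'=hd_*'-hu_*'$.
The steady equations $a(hu_*')'=ch-\alpha$ and $b(hd_*')'=ch-\beta$ give
\begin{equation}
m''=F(h):=\frac{ch-\beta(h)}{b}-\frac{ch-\alpha}{a},\qquad
h'^2=2\int_0^1F(h\tau)\tau\,d\tau,\qquad c\bar h=\alpha .
\label{steady}
\end{equation}
The second relation uses $m=m'=0$ at a horn, and the third follows by integrating across the dune.
Thus $h$ is a single symmetric hump of some height $H$, with horn slope $\sigma$ given by $\sigma^2=F(0)=\alpha/a-\beta(0)/b$.
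Conversely, a solution of (\ref{recirc}) and (\ref{steady}) determines smooth feet by $u_*'=(ah)^{-1}\int_0^y(ch-\alpha)$ and $d_*=u_*+h$.

In case (a), $F$ is affine, so $h$ is a parabola and $\bar h=2H/3$. Hence
\begin{equation}
\begin{gathered}
u_*=\frac{\alpha y^2}{4aH},\qquad d_*=H+\frac{\beta_0y^2}{4bH},\qquad W_*=\frac{2H}{\sigma},\\
\alpha=\beta_0+\frac{2\beta_1H}{3},\qquad c=\frac{3\alpha}{2H},\qquad \sigma^2=\kappa\beta_0+\frac{2\beta_1H}{3a}.
\end{gathered}
\label{parabola}
\end{equation}
These formulas give a solution for every $H>0$, and $S=16H^3/(15\sigma)$ increases from $0$ to $\infty$.

In case (b), let $\Gamma(h)=2\int_0^1\beta(h\tau)\tau\,d\tau$.
Then $ah'^2=\Gamma(H)-\Gamma(h)$ and $\alpha=\Gamma(H)$, while (\ref{recirc}) follows from $\int m''=0$.
The volume is
\[
S=\sqrt a\,H^{5/2}\int_0^1z^2\Big(\int_z^1\Gamma'(H\tau)\,d\tau\Big)^{-1/2}dz .
\]
Since $\Gamma'$ is positive and nonincreasing, $S$ again increases from $0$ to $\infty$, and $dS/d\alpha>0$.
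This proves I).

Next, we linearize about the steady barchan.
Rescaling $y$, $t$, $u$ and $d$, we may take $W_*=H=1$ without changing $a$ and $b$.
From now on $h$ denotes the steady height, unless stated otherwise.
For perturbations $Z=(U,V)$ of $(u,d)$ at fixed $y$, and $\eta=V-U$, we have
\begin{equation}
hU_t=a(hU'+u_*'\eta)'-c\eta+\delta\alpha,\qquad
hV_t=b(hV'+d_*'\eta)'-(c-\beta'(h))\eta .
\label{lin}
\end{equation}
The constant $\delta\alpha$ is the variation of (\ref{recirc}).
It is fixed by $\int h\eta_t=0$ and is a bounded functional of $\eta\in\sH^1$.
We write (\ref{lin}) as $Z_t=\cA Z$.
The translations $(1,1)$ and $(u_*',d_*')$ span a subspace $\mathcal N$ of the kernel of $\cA$.
Let $\hat\cA$ be the operator induced on the perturbations with $\int h\eta=0$, taken modulo $\mathcal N$.

Put $w=1-\xi^2$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(-1,1)$.
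We use the spaces
\[
\cD^{-1}=\{f:wf\in L^2\},\qquad \cD^k=\{f:wf\in\sH^{k+1}\cap\sH^1_0\}\quad(k\ge0),
\]
with the corresponding norms of $wf$.
By Hardy's inequality, $f\in\cD^k$ if and only if $f\in\sH^k$ and $wf^{(k+1)}\in L^2$.
The norm of $\cD^1$ is equivalent to $\|wf''\|+\|f\|$.
The operator $\cA$ acts in $(\cD^{-1})^2$ with domain $(\cD^1)^2$.

The analysis rests on one inequality between the operators
\[
Kf=-(wf')',\qquad Gf=-(wf)''.
\]
The operator $G$ is symmetric for the weight $w$.
Its eigenfunctions are the derivatives $P_{n+1}'$ of the Legendre polynomials, with eigenvalues $(n+1)(n+2)$, $n\ge0$.
Let $\Pi_0f=\frac34\int wf$ and $\Pi_1f=\frac{15}4\xi\int w\xi f$ be the projections on the first two eigenfunctions, and put
\[
\Lambda=(G-6)(1-\Pi_0),\qquad \tilde\Lambda=\Lambda+8\Pi_1 .
\]
Both are symmetric and nonnegative for the weight $w$.
The kernel of $\Lambda$ is spanned by $1$ and $\xi$, and that of $\tilde\Lambda$ by $1$.
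We claim that, for some $\epsilon_0>0$ and all real $\phi\in\cD^1$,
\begin{equation}
4\langle K\phi,\tilde\Lambda\phi\rangle-\big\|\tfrac12(\Lambda+\tilde\Lambda)\phi\big\|^2\ge\epsilon_0\|\phi-\Pi_0\phi\|_{\cD^1}^2 .
\label{key}
\end{equation}

To prove this we may assume that $\phi$ is a polynomial with $\Pi_0\phi=0$.
Then $\Lambda\phi=K\phi+2R\phi$, where $R\phi=\xi\phi'-2\phi$.
Integration by parts gives
\begin{gather*}
\|K\phi\|^2=\|w\phi''\|^2+2\int w\phi'^2,\qquad
\langle K\phi,R\phi\rangle=\int\big(1-\tfrac52w\big)\phi'^2,\\
\|R\phi\|^2=\int\xi^2\phi'^2+6\|\phi\|^2-2\phi(1)^2-2\phi(-1)^2 .
\end{gather*}
In the combination $3\|K\phi\|^2+4\langle K\phi,R\phi\rangle-4\|R\phi\|^2$ the terms in $\phi'^2$ cancel, so
\begin{equation}
Q:=4\langle K\phi,\Lambda\phi\rangle-\|\Lambda\phi\|^2=3\|w\phi''\|^2-24\|\phi\|^2+8\phi(1)^2+8\phi(-1)^2 .
\label{Q}
\end{equation}
Expand $\phi=\sum\phi_nP_n$, and recall that $\|w\phi''\|^2=\sum(n-1)n(n+1)(n+2)\|\phi_nP_n\|^2$.
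All the operators preserve parity, so even and odd $\phi$ can be treated separately.

If $\phi$ is even, the left side of (\ref{key}) equals $Q$.
The condition $\Pi_0\phi=0$ gives $\phi_0=\phi_2/5$.
Hence $\|\phi\|^2\le\frac65\|\phi-\phi_0\|^2\le\frac1{20}\|w\phi''\|^2$, and $Q\ge\frac95\|w\phi''\|^2$.

If $\phi$ is odd, write $\phi=\phi_1\xi+\rho$.
Then $\Pi_1\phi=k\xi$, with $k=\phi_1+j$ and $j=-3\phi_3/7$.
Also $\langle K\phi,\xi\rangle=4\phi_1/3$ and $\langle\Lambda\phi,\xi\rangle=4\rho(1)$.
The left side of (\ref{key}) is therefore
\begin{align*}
Q+\tfrac{128}3k\phi_1-32k\rho(1)-\tfrac{32}3k^2
&=3\|w\rho''\|^2-24\|\rho\|^2+16(\rho(1)-j)^2+32\big(k-\tfrac23j\big)^2-\tfrac{272}9j^2\\
&\ge2\|w\rho''\|^2+32\big(\phi_1+\tfrac13j\big)^2 .
\end{align*}
In the last step we used $j^2\le\frac9{14}\|\rho\|^2$ and $\|w\rho''\|^2\ge120\|\rho\|^2$.
The bounds for the two parities together prove (\ref{key}).

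Now we show that every eigenvalue $\lambda$ of $\hat\cA$ has a negative real part.
In both cases define
\[
\theta=\frac{\beta(0)}{b\sigma^2},\qquad r=(b-a)\theta,\qquad \nu=a-r,\qquad s=b-\nu,\qquad p=rs,\qquad \gamma=a+s .
\]
Since $\nu=(\alpha-\beta(0))/\sigma^2\ge0$, we have
\[
0\le\nu\le a,\qquad 0\le r\le s,\qquad \gamma=r+s+\nu\ge2\sqrt p,\qquad \gamma\nu+p=ab .
\]

In case (a), (\ref{parabola}) gives $h=w$, $u_*'=2(1+\theta)\xi$, $d_*'=2\theta\xi$, $c=6a(1+\theta)$ and $c-\beta_1=6b\theta$.
Moreover $\Pi_0\eta=0$.
With $\psi=V+\theta\eta$, eqs.~(\ref{lin}) become
\begin{equation}
wU_t=-aK\psi+a(1+\theta)\Lambda\eta+\delta\alpha,\qquad wV_t=-bK\psi+b\theta\Lambda\eta,
\label{lin2}
\end{equation}
and $\delta\alpha=-\nu\overline{\Lambda\eta}$.

Suppose first that $r>0$.
In the variables $\phi=(b-a)\psi$ and $\zeta=\gamma\eta-\phi$,
\[
w\phi_t=-\gamma K\phi+p\Lambda\eta-r\,\delta\alpha,\qquad w\zeta_t=-ab\Lambda\eta-b\,\delta\alpha .
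\]
Our Lyapunov functional is
\begin{equation}
E=\frac{\langle w\zeta,\Lambda\zeta\rangle}{2ab}+\frac{\langle w\phi,\tilde\Lambda\phi\rangle}{2p}.
\label{E}
\end{equation}
It is nonnegative.
It vanishes exactly when $\phi$ is constant and $\eta$ is a multiple of $\xi$, that is, on $\mathcal N$.
With $g_1=\Lambda\eta$ and $g_2=\frac12(\Lambda+\tilde\Lambda)\phi$ we find
\begin{equation}
-\dot E=\gamma\|g_1\|^2-2\langle g_1,g_2\rangle+\frac\gamma p\langle K\phi,\tilde\Lambda\phi\rangle
-\frac{2\nu\gamma}a\bar g_1^{\,2}+2\Big(\frac\nu a-\frac\nu s\Big)\bar g_1\bar g_2 .
\label{Edot}
\end{equation}
The last two terms come from the recirculated sand.
Each $g_i$ is orthogonal to $w$, so
\[
2\bar g_i^{\,2}=\tfrac12\langle g_i,1-\tfrac54w\rangle^2\le\tfrac16\|g_i\|^2 .
\]
Put $\epsilon=\nu/a\le1$.
Since $a\le\gamma$ and $\sqrt p\le\min(s,\gamma)$, we have $|\nu/a-\nu/s|\le\epsilon\max(1,a/s)\le\epsilon\gamma/\sqrt p$.
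Using (\ref{key}), we obtain
\begin{equation}
-\dot E\ge\gamma\Big(1-\frac\epsilon6\Big)\|g_1\|^2-\Big(2+\frac{\epsilon\gamma}{6\sqrt p}\Big)\|g_1\|\|g_2\|+\frac\gamma{4p}\|g_2\|^2+\frac{\gamma\epsilon_0}{4p}\|\phi-\Pi_0\phi\|_{\cD^1}^2 .
\label{Ebound}
\end{equation}
The sum of the first three terms is nonnegative if $\gamma(1-\epsilon/6)\ge2\sqrt p+\epsilon\gamma/6$, that is, if $\gamma-2\sqrt p\ge\epsilon\gamma/3$.
This always holds.
Indeed, with $\Delta=(\sqrt s-\sqrt r)^2$ we have $s\le2\Delta+2a$, and so
\[
\frac{\epsilon\gamma}3=\frac{\epsilon(a+s)}3\le\nu+\Delta=\gamma-2\sqrt p .
\]
Thus $\dot E<0$ if $\phi$ is not constant.
If $\phi$ is constant, (\ref{Ebound}) gives $\dot E<0$ unless $\Lambda\eta=0$.
Hence $\dot E<0$ off $\mathcal N$.
Adding the contributions of the real and imaginary parts of an eigenmode gives ${\rm Re}\,\lambda<0$.

When $r=0$, eqs.~(\ref{lin}) are triangular.
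They reduce to the two scalar equations
\begin{equation}
hV_t=b(hV')',\qquad\qquad \mu_t=-\cL\mu-\delta\alpha\quad(\mu=h\eta),
\label{scalar}
\end{equation}
as we now explain.
A nonconstant eigenmode of the first equation has $\lambda<0$, as one sees by subtracting the $h$-weighted mean from $V$ and pairing with $V$.
In the second equation $\cL$ will be symmetric, with $\cL m'=0$ and
\begin{equation}
\langle\cL\mu,\mu\rangle>0\quad\text{if }\textstyle\int\mu=0\text{ and $\mu$ is not a multiple of }m' .
\label{pos}
\end{equation}
An eigenmode that is not a multiple of $m'$ then has $\lambda<0$, as one sees by subtracting a translation to make $\mu$ orthogonal to $m'$ and pairing with $\mu$.

In case (a) with $\beta_0=0$, the first equation of (\ref{scalar}) holds as it stands.
If $V$ is constant, the second holds with $\cL\mu=a(G-6)\eta$, and (\ref{pos}) follows from the spectrum of $G$.

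The remaining possibility is $b=a$, which falls under case (b).
Here the second equation holds as it stands, with $\cL=-a\partial_\xi^2-\beta'(h)/h$.
If $\mu$ is a multiple of $m'$, we subtract a translation to make $\eta=0$, and the first equation holds.
We prove (\ref{pos}) by an argument of Vakhitov--Kolokolov type~\cite{vk}.
Differentiate $am''=\alpha-\beta(h)$ in $\xi$, and also along the family of barchans.
This gives $\cL m'=0$ and $\cL\mu_0=-1$, where $\mu_0=\partial m/\partial\alpha\in\sH^1_0$.
By the proof of I), $\mu_0(0)>0$ and $\int\mu_0=dS/d\alpha>0$.
Given $\mu\in\sH^1_0$ with $\int\mu=0$, choose $k$ so that $\mu_1=\mu-k\mu_0$ vanishes at $\xi=0$.
The function $m'$ has simple zeros at $0$ and $\pm1$, and no others.
Therefore
\[
\langle\cL\mu,\mu\rangle=\langle\cL\mu_1,\mu_1\rangle+k^2\int\mu_0
=a\int m'^2\Big[\Big(\frac{\mu_1}{m'}\Big)'\Big]^2+k^2\int\mu_0 ,
\]
where the first integral on the right is taken over the two halves of the interval.
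This vanishes only if $k=0$ and $\mu$ is a multiple of $m'$ on each half.
The two multiples agree because $\int\mu=0$, which proves (\ref{pos}).

To pass from eigenvalues to II), we need $\cA$ to be sectorial, that is, to generate an analytic semigroup.
Let $\cA_0$ be the operator given by (\ref{lin2}) with $\Lambda$ replaced by $G$ and $\delta\alpha$ omitted.
In both cases (a) and (b), the functions
\[
h'/h-w'/w,\qquad u_*'/h-2(1+\theta)\xi/w,\qquad d_*'/h-2\theta\xi/w
\]
are bounded, by (\ref{horn}).
Hence $\cA-\cA_0$ contains only first derivatives with bounded coefficients and bounded multiples of $\eta/w$ and $\delta\alpha/w$.
It is therefore compact from $(\cD^1)^2$ to $(\cD^{-1})^2$.

The form $(f,g)_0=\langle wf,Gg\rangle$ is the scalar product of $\cD^0$, and $G:\cD^1\to L^2$ is an isomorphism.
Since $\Lambda-G$ and $\tilde\Lambda-G$ are bounded in $L^2$, (\ref{key}) implies
\[
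4\,{\rm Re}\langle K\phi,G\phi\rangle\ge\|G\phi\|^2+\epsilon_1\|\phi\|_{\cD^1}^2-M_1\|\phi\|^2
\]
for some $\epsilon_1,M_1>0$.
If $r>0$, we use the scalar product $(\zeta,\zeta)_0/ab+(\phi,\phi)_0/p$.
Then
\[
-{\rm Re}(\cA_0Z,Z)=\gamma\|G\eta\|^2-2\,{\rm Re}\langle G\eta,G\phi\rangle+\frac\gamma p{\rm Re}\langle K\phi,G\phi\rangle\ge\epsilon_2\|Z\|_{\cD^1}^2-M_2\|Z\|_{\cD^0}^2,
\]
because $\gamma^2\ge4p$.
If $r=0$, the equations of $\cA_0$ are $w\psi_t=-bK\psi$ and $w\eta_t=-(b-a)K\psi-aG\eta$.
The same lower bound then holds for $(\eta,\eta)_0$ plus a large multiple of $(\psi,\psi)_0$.

By the Lax--Milgram theorem, $\lambda-\cA_0$ is invertible for large ${\rm Re}\,\lambda$, and
\[
\|Z\|_{\cD^1}+|\lambda|\,\|Z\|_{\cD^{-1}}\le M_3\|(\lambda-\cA_0)Z\|_{\cD^{-1}} .
\]
So $\cA_0$ is sectorial, and so is its relatively compact perturbation $\cA$~\cite{lunardi}.
The resolvent is compact, since $\cD^1$ embeds compactly in $\cD^{-1}$.
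It follows that $\hat\cA$ is sectorial, with spectrum in ${\rm Re}\,\lambda<-\omega$ for some $\omega>0$.
The same is true of $\hat\cA$ regarded as an operator in its own domain.

We need to identify the domain of this last operator.
Suppose that $Z$ and $\cA Z$ both lie in $(\cD^1)^2$.
Then the right sides of (\ref{lin}) lie in $\sH^2\cap\sH^1_0$.
Dividing them by $a$ and $b$ and subtracting, we get $(h\eta)''\in\sH^1$, so $\eta\in\cD^2$.
Repeating the step gives $\eta\in\cD^3$.
Then $hU'\in\sH^3\cap\sH^1_0$, so $U$ and $V$ lie in $\cD^3$.
Conversely, for $Z\in(\cD^3)^2$ the right sides lie in $\sH^2$.
The domain thus consists of the $Z\in(\cD^3)^2$ for which they vanish at $\xi=\pm1$.

Now we return to the nonlinear problem, and let $h=d-u$ be the evolving height.
In the coordinate $\xi$, eqs.~(\ref{model}) read
\begin{equation}
u_t=\frac{\alpha+a(hu')'/W^2}{h}+\frac{\dot Y+\dot W\xi}Wu',\qquad
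d_t=\frac{\beta(h)+b(hd')'/W^2}{h}+\frac{\dot Y+\dot W\xi}Wd' .
\label{fixed}
\end{equation}
We regard $W=2S/\int h^2d\xi$ and $\alpha=\frac12\int\beta(h)\,d\xi$ as functionals of $h$, with $\beta$ extended smoothly to negative arguments.
The numbers $\dot Y$ and $\dot W$ are determined by $h_t(\pm1)=0$.
Subtracting the two equations, multiplying by $h$ and integrating shows that $\dot W$ is indeed the time derivative of the functional $W$.

Conditions (\ref{horn}) say that the two numerators in (\ref{fixed}) vanish at $\xi=\pm1$.
Near the steady state they are equivalent to
\[
u'(\pm1)=\pm k_u,\qquad d'(\pm1)=\pm k_d,\qquad k_u=\frac{\alpha W}{a\sigma},\qquad k_d=\frac{\beta(0)W}{b\sigma},
\]
where $\sigma^2=\alpha/a-\beta(0)/b$.
Here $k_u$ and $k_d$ depend smoothly on $h$ in the supremum norm; let $k_u^*$ and $k_d^*$ be their steady values.
Choose a smooth even $\chi$ with $\chi(\pm1)=0$, $\chi'(\pm1)=\pm1$ and $\sup|\chi|$ small.
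Then
\[
\Psi(u,d)=\big(u-u_*-(k_u-k_u^*)\chi,\ d-d_*-(k_d-k_d^*)\chi\big)
\]
is a local diffeomorphism in both $(\cD^1)^2$ and $(\cD^3)^2$, and it makes the horn conditions linear.
Accordingly we put
\begin{align*}
\cX_0&=\{(U,V)\in(\cD^1)^2:\ U=V\text{ at }\pm1\}/\mathbb R(1,1),\\
\cX_1&=\{(U,V)\in(\cD^3)^2:\ U=V,\ U'=V'=0\text{ at }\pm1\}/\mathbb R(1,1).
\end{align*}

Let $z=\Psi(u,d)$ be small in $\cX_1$.
Then $h/w$ is a positive function in $\sH^2$, and $(hu')'=h'u'+(h/w)(wu'')$ lies in $\sH^2$, as does $(hd')'$.
Since $\sH^2$ is an algebra, both numerators in (\ref{fixed}) are smooth functions of $z$ with values in $\sH^2\cap\sH^1_0$.
The quotients therefore lie in $\cD^1$.
Their values at $\pm1$, and hence $\dot Y$ and $\dot W$, also depend smoothly on $z$.
Thus (\ref{fixed}) takes the form $z_t=\cF(z)$, where $\cF$ is smooth from a neighborhood of $0$ in $\cX_1$ to $\cX_0$, and $\cF(0)=0$.

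A variation $\tilde Z=D\Psi^{-1}z$ at fixed $\xi$ corresponds to the variation $Z=\tilde Z-\delta W\,\xi\,(u_*',d_*')$ at fixed $y$, modulo $\mathcal N$.
The map $z\mapsto Z$ is an isomorphism from $\cX_0$ onto the domain of $\hat\cA$.
Its inverse is found by adding to $Z$ the unique combination $(\delta Y+\delta W\xi)(u_*',d_*')$ that makes the height variation vanish at $\pm1$.
By the chain rule, this map turns $\cF'(0)$ into $\hat\cA$.
It also turns the linearized horn conditions into the vanishing of the right sides of (\ref{lin}) at $\pm1$.
By the description of the domain above, $\cF'(0)$ is sectorial in $\cX_0$ with dense domain $\cX_1$, and its spectrum lies in ${\rm Re}\,\lambda<-\omega$.

We can now apply the principle of linearized stability for fully nonlinear equations (Theorem 9.1.2 of Ref.~\cite{lunardi}).
It states that if $\cF$ is $C^1$ with a locally Lipschitz derivative, $\cF(0)=0$, and $\cF'(0)$ has the properties just listed, then every small $z(0)\in\cX_1$ gives a global solution with
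\[
\|z(t)\|_{\cX_1}\le M\exp(-\omega t)\|z(0)\|_{\cX_1}.
\]
The quantities $W-W_*$, $\dot Y$ and $\overline{u_t}-c$ are $O(\|z\|_{\cX_1})$.
Integrating the last two in time gives $Y_\infty$ and $x_\infty$.
Since $\sH^4\subset\cD^3\subset\sH^3$, this proves II).

The proof also shows that a stable barchan survives small changes of $a$, $b$ and $\beta$, the last measured in $C^5$ on a bounded interval.
Indeed, $\cF$ is $C^1$ in these parameters and $\cF'(0)$ is invertible, so the implicit function theorem gives a unique nearby zero.
This zero is even in $\xi$ by uniqueness, and so it is a steady barchan.
Sectoriality and the spectral bound persist under small bounded perturbations from $\cX_1$ to $\cX_0$.

This has two consequences for $T_E=h/(1.5+h)$.
For any volume, there is a stable barchan when $D_d/D_u$ is close enough to $1$.
For any $D_d\ge D_u$, there is a stable barchan of every sufficiently small volume.
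To see the second, measure $u$, $d$ and $t$ in units of $\ell$, and $y$ in units of $\sqrt\ell$.
This replaces $\beta(h)$ by $\beta(\ell h)/\ell$, which tends to $\beta'(0)h$ as $\ell\to0$.

Finally, we prove III), returning to the original units.
For the straight dune, $c=\beta(H_0)/H_0$.
The linearized matrix at wavenumber $k\ne0$ has
\[
\text{trace}=\frac{\beta_1}{H_0}-(a+b)k^2,\qquad
\det=abk^2\Big(k^2-\frac{\kappa\beta_0+\beta_1H_0/a}{H_0^2}\Big),
\]
in agreement with Refs.~\cite{guignier,nakao}.
A positive determinant forces a negative trace.
Taking $k=2\pi/L$ gives the upper bound in (\ref{window}).

The barchan of the same volume has $\frac8{15}H^2W_*=\frac12LH_0^2$.
It satisfies $2W_*<L$ exactly when $H>H_1:=\sqrt{15/8}\,H_0$.
Since $S$ increases with $H$, this is equivalent to $L>4H_1/\sigma$, with $\sigma$ evaluated from (\ref{parabola}) at $H_1$.
This is the lower bound in (\ref{window}).
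The ratio of the lower to the upper bound is at most $(6/5)^{1/4}\sqrt{30}/2\pi<0.92$, which completes the proof.
For constant $T_E$ and a given $L$, the sand volumes at which both shapes are stable span a factor $2\pi^2/15\approx1.32$.

In this letter, we showed that the continuum skeleton model with conserved sand has a unique and exponentially stable barchan of each volume, in cases (a) and (b).
In case (a), this barchan already exists where the straight dune is still stable.
The phase boundary obtained by slightly perturbing a ridge therefore does not by itself determine which shape is realized.
The results are local: we have not shown that a broken ridge approaches the barchan.
They also leave open the model with finitely many 2D-CSs, and large barchans with a nonlinear $T_E$ and $D_d/D_u$ far from $1$.

\begin{thebibliography}{99}
\bibitem{cooke} R. Cooke, A. Warren and A. Goudie, {\it Desert Geomorphology} (UCL Press, London, 1993).
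\bibitem{parteli} E. J. R. Parteli, J. S. Andrade Jr. and H. J. Herrmann, Phys. Rev. Lett. {\bf 107}, 188001 (2011); H. P. M. Melo, E. J. R. Parteli, J. S. Andrade Jr. and H. J. Herrmann, arXiv:1202.2842.
\bibitem{hersen04} P. Hersen, K. H. Andersen, H. Elbelrhiti, B. Andreotti, P. Claudin and S. Douady, Phys. Rev. E {\bf 69}, 011304 (2004).
\bibitem{hersen} P. Hersen, Eur. Phys. J. B {\bf 37}, 507 (2004).
\bibitem{niiya10} H. Niiya, A. Awazu and H. Nishimori, J. Phys. Soc. Jpn. {\bf 79}, 063002 (2010); arXiv:1003.3563.
\bibitem{niiya12} H. Niiya, A. Awazu and H. Nishimori, Phys. Rev. Lett. {\bf 108}, 158001 (2012); arXiv:1110.4748.
\bibitem{niiya13} H. Niiya, A. Awazu and H. Nishimori, Aeolian Res. {\bf 9}, 63 (2013); arXiv:1201.0864.
\bibitem{guignier} L. Guignier, H. Niiya, H. Nishimori, D. Lague and A. Valance, Phys. Rev. E {\bf 87}, 052206 (2013).
\bibitem{nakao} S. Nakao-Kusune, T. Sakaue, H. Nishimori and H. Nakanishi, arXiv:1912.11737.
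\bibitem{vk} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. {\bf 16}, 783 (1973).
\bibitem{lunardi} A. Lunardi, {\it Analytic Semigroups and Optimal Regularity in Parabolic Problems} (Birkh\"auser, Basel, 1995), Secs. 2.4 and 9.1.
\end{thebibliography}

\end{document}
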